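# A short proof of the sharp entanglement principle for fractional elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Liu proved the entanglement principle for compactly supported perturbations of the Laplacian under root-exponential decay, and found its logarithmic endpoint. We give one short proof that covers all dimensions and the endpoint. The Schwarz lemma and Cauchy's inequality replace their remainder estimates for Bessel expansions. The proof also yields a stronger theorem: the exact decay threshold is a Carleman condition. The counterexamples that show sharpness all come from one Mellin integral.

## 1. Introduction

Let $n\ge2$ and $L=-\operatorname{div}(A\nabla)$ on $\mathbb R^n$, where $A$ is smooth, real symmetric and uniformly elliptic. Except in Sections 2 and 7, we assume that $A-I$ has compact support. Let $s_1,\dots,s_N$ be positive nonintegers, let $b_k\in\mathbb C\setminus\{0\}$, and let $\mathcal O\subset\mathbb R^n$ be nonempty and open. The *entanglement principle* asserts that
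$$
u_1=\dots=u_N=0\quad\text{and}\quad\sum_{k=1}^N b_kL^{s_k}u_k=0\qquad\text{on }\mathcal O \tag{1}
$$
force every $u_k$ to vanish on $\mathbb R^n$. Put $\Lambda=\mathbb Z$ for even $n$ and $\Lambda=\frac12\mathbb Z$ for odd $n$. The condition on the orders is
$$
s_k-s_l\notin\Lambda\qquad(k\ne l). \tag{2}
$$
We say that $u$ *decays like* $\vartheta(R)$ if, for some $r\ge0$ and $C>0$, we have $u\in H^{-r}(\mathbb R^n)$ and
$$
|\langle u,\psi\rangle|\le C\vartheta(R)\|\psi\|_{H^r}\qquad\text{for all }R\ge1,\ \psi\in C_c^\infty(\{|x|>R\}).
$$

### Known results

Feizmohammadi, Krupchyk and Uhlmann [FKU] discovered the principle on closed manifolds. Feizmohammadi and Lin [FL] proved it for $L=-\Delta$ under (2) and decay like $e^{-cR^\gamma}$ with $\gamma>1$.

The best known result, and to my knowledge the only proof at this strength, is due to Lin and Liu [LL]. Their main theorem [LL, Theorem 1.3] gives the principle under (2) and decay like $e^{-c\sqrt R}$. Their Propositions 1.4 and 1.5 extend it to $e^{-c\sqrt R/\log^p(e+R)}$ for $0\le p\le1$. They also show that (2) is necessary, and that the principle fails for $p>1$ and for $e^{-cR^\gamma}$ with $\gamma<1/2$ [LL, Theorem 1.6, Proposition 1.7].

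### Results

Throughout, $a=(a_m)_{m\ge1}$ is a nondecreasing sequence with $a_m\ge m$. Let $\mathcal D(a)$ be the set of distributions that decay like $\inf_{m\ge1}(Ca_m^2/R)^m$ for some $C$.

**Theorem A.** *Assume (2) and $\sum 1/a_m=\infty$. If $u_1,\dots,u_N\in\mathcal D(a)$ satisfy (1), then every $u_k$ is zero.*

**Theorem B.** *Let $s_1<s_2$ be positive nonintegers and let $\operatorname{supp}(A-I)\subset B_R$. In each of the following cases there are nonzero real smooth functions $u_1,u_2$, vanishing near $\overline{B_R}$, with $L^{s_1}u_1+L^{s_2}u_2=0$ on $B_R$.*

*(i) $\sum1/a_m<\infty$. Here $|\partial^\alpha u_k(x)|\le C_\alpha|x|^{-n}(Ca_m^2/|x|)^m$ for all $\alpha$ and $m\geq1$, with $C$ independent of $\alpha$. In particular $u_k\in\mathcal D(a)$.*

*(ii) $n$ is odd and $s_2-s_1\in\frac12\mathbb Z$. Here the $u_k$ have compact support.*

Integer differences are excluded in every dimension by the example $u_1=-L^{s_2-s_1}u_2$.

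These theorems contain all the results of [LL] quoted above. To see this, let $\ell\ge1$ be nondecreasing on $[1,\infty)$ with $\ell(R^4)\le C\ell(R)$, so that $\ell$ grows at most like a power of $\log R$. Put $a_m=m\,\ell(m)$ and $y=c\sqrt R/\ell(R)$.

- If $R\le m^4$, then $e^{-y}\le(2m/y)^{2m}\le(Ca_m^2/R)^m$.
- If $R>m^4$, then $R^me^{-y}\le\exp(R^{1/4}\log R-y)\le C$.
- Conversely, given $C$, take $c$ small, $R$ large and $m=\lfloor y\rfloor$. Then $a_m\le c\sqrt R$, so $(Ca_m^2/R)^m\le e^{-m}$.

Thus $u\in\mathcal D(a)$ exactly when $u$ decays like $e^{-c\sqrt R/\ell(R)}$ for some $c>0$. The choice $\ell=\log^p(e+R)$ gives the results of [LL]: their main theorem is $p=0$, and the counterexample for $p=2$ serves for every $\gamma<1/2$. Choices such as $\ell\sim\log R\,\log\log R$ give new cases of the principle.

### What is new

I keep the outer framework of [LL]: pass to a resolvent identity, separate the orders at zero energy, and use quasianalyticity. The difficulty is to show that a resolvent pairing vanishes when its low-energy expansion vanishes.

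In [LL, Sections 4–5] this is done separately for each parity of $n$, and again for the endpoint. Even dimensions require explicit coefficient kernels, bounds for Bessel remainders and their derivatives that are uniform in the truncation order, and estimates for products of truncated power–logarithm series.

Here the whole pairing is written as one integral $\int\Phi(\kappa,\kappa\log\kappa,x)\,dx$, with $\Phi$ holomorphic in its first two arguments. We expand in the first argument only, on a disc whose radius depends on $x$. The resulting Lemma 4 replaces all of those estimates, and no coefficient is ever computed. Distributions are handled directly, without a smoothing operator. We do not invoke a fractional unique continuation theorem, and we prove the quasianalyticity lemma that we need.

For Theorem B, Mellin inversion replaces the tail estimates for fractional derivatives, the Abel inversion and the dimension raising of [LL, Section 6].

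### Tools

Besides elliptic regularity, finite propagation speed and textbook formulas for $K_\nu$ and $\Gamma$, we use three classical facts.

- A solution of a second-order elliptic equation with smooth real coefficients on a connected open set is zero if it vanishes on a nonempty open subset [A].
- The index is constant along a norm-continuous path of semi-Fredholm operators [Ka, IV.5].
- If $f\not\equiv0$ is bounded and holomorphic on $\operatorname{Re}\sigma\ge1$, then $\int_{\mathbb R}(1+y^2)^{-1}\log|f(1+iy)|\,dy>-\infty$ [Koo, Chapter III].

Pairings are bilinear, and logarithms take their principal values.

## 2. Reduction to resolvents

In this section $A-I$ need not have compact support, and $u$ and the $u_k$ are continuous linear functionals on $\operatorname{Dom}(L^j)$ for some $j$. By elliptic regularity this includes compactly supported distributions. It includes all of $H^{-r}$ when $A-I$ has compact support.

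For $\phi\in C_c^\infty(\mathbb R^n)$, the spectral theorem gives a complex measure $\mu$ on $[0,\infty)$, with all absolute moments finite, such that
$$
\langle f(L)u,\phi\rangle=\langle u,f(L)\phi\rangle=\int f\,d\mu
$$
for polynomially bounded $f$. Define
$$
h(\lambda)=\langle u,(L+\lambda)^{-1}\phi\rangle,\qquad
H(\kappa)=\kappa h(\kappa^2)=\int_0^\infty e^{-\kappa t}\langle u,\cos(t\sqrt L)\phi\rangle\,dt. \tag{3}
$$
The last pairing is bounded in $t$. So $H$ is holomorphic for $\operatorname{Re}\kappa>0$, and $|H(\kappa)|\le C/\operatorname{Re}\kappa$.

The next lemma is the resolvent identity of Lin and Liu, proved directly for distributions.

**Lemma 1.** *Let $\phi\in C_c^\infty(\mathcal O)$. If $u=0$ on $\mathcal O$ and $s>0$ is not an integer, then*
$$
\langle L^su,\phi\rangle=-\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^sh(\lambda)\,d\lambda. \tag{4}
$$
*If (1) holds and $h_k$ is the function (3) for $u_k$, then*
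$$
W(\lambda):=\sum_kb_k\sin(\pi s_k)\lambda^{s_k}h_k(\lambda)=0\qquad(\lambda>0). \tag{5}
$$

*Proof.* By locality, $\int\xi^j\,d\mu(\xi)=\langle u,L^j\phi\rangle=0$ for all integers $j\ge0$. Hence, with $m=\lceil s\rceil$,
$$
h(\lambda)=\int\frac{d\mu(\xi)}{\xi+\lambda}=\int\frac{(-\xi/\lambda)^m}{\xi+\lambda}\,d\mu(\xi).
$$
Now (4) follows from Fubini's theorem and Euler's integral
$$
\int_0^\infty\frac{\lambda^{s-m}}{\xi+\lambda}\,d\lambda=\frac{(-1)^{m-1}\pi}{\sin\pi s}\,\xi^{s-m}.
$$

By finite propagation speed, the integrand in (3) vanishes for $t$ below some $t_0>0$. Thus $|h_k(\lambda)|\le C\lambda^{-1}e^{-t_0\sqrt\lambda}$, and
$$
y\mapsto\int_0^\infty W(\lambda)\cos(y\sqrt\lambda)\,d\lambda
$$
is holomorphic for $|\operatorname{Im}y|<t_0$. Test (1) against $L^j\phi$ and use (4) with $s=s_k+j$. This gives $\int_0^\infty\lambda^jW\,d\lambda=0$ for all $j\ge0$. So this cosine transform has zero Taylor series at $0$. It therefore vanishes, and $W=0$. ∎

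**Lemma 2.** *If $h\equiv0$ for every $\phi\in C_c^\infty(\mathcal O)$, then $u=0$.*

*Proof.* We use the standard harmonic extension (cf. [ST]). A measure is determined by its Stieltjes transform, so $\mu=0$ for each such $\phi$. Hence $U(\cdot,y)=e^{-y\sqrt L}u$ vanishes on $\mathcal O\times(0,\infty)$. It solves the elliptic equation $(L-\partial_y^2)U=0$ on $\mathbb R^n\times(0,\infty)$, so $U=0$. Let $y\to0$. ∎

Theorem A now reduces to a statement about a single pairing.

**Proposition.** *Let $A-I$ have compact support, let $u\in\mathcal D(a)$ with $\sum1/a_m=\infty$, and let $\phi\in C_c^\infty(\mathbb R^n)$. Then either $h\equiv0$, or*
$$
h(\lambda)\sim c\,\lambda^\theta(\log\lambda)^j\qquad(\lambda\downarrow0)
$$
*for some $c\ne0$, $\theta\in\Lambda$ and integer $j\ge0$.*

*Proof of Theorem A.* Fix $\phi\in C_c^\infty(\mathcal O)$. By (2), the exponents $s_k+\theta_k$ of the nonzero terms in (5) are distinct. If there were any such terms, the one with the least exponent would dominate as $\lambda\downarrow0$, contradicting (5). So every $h_k$ vanishes, and Lemma 2 applies. ∎

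Sections 3–5 prove the Proposition.

## 3. The pairing as a single integral

For $\delta>0$, consider the slit disc and the half-disc
$$
\Sigma=\{|\kappa|<3\delta\}\setminus(-\infty,0],\qquad D=\{|\kappa|<2\delta,\ \operatorname{Re}\kappa>0\}.
$$
Given $\varepsilon\in(0,1]$, we always choose $\delta$ so small that $|\kappa|<\varepsilon$ and $|\kappa\log\kappa|<\varepsilon$ on $\Sigma$. Put $d=n+2$.

**Lemma 3.** *There are $\varepsilon\in(0,1]$, a function $\omega\ge0$, and a continuous function $\Phi(z,\eta,x)$, defined for $x\ne0$ and holomorphic near the bidisc $|z|,|\eta|\le\varepsilon$, such that*
$$
H(\kappa)=\int_{\mathbb R^n}\Phi(\kappa,\kappa\log\kappa,x)\,dx\qquad(\kappa\in D), \tag{6}
$$
$$
|\Phi(z,\eta,x)|\le\omega(x)e^{2|z||x|}\qquad(|z|,|\eta|\le\varepsilon), \tag{7}
$$
$$
|\Phi(\kappa,\kappa\log\kappa,x)|\le\omega(x)e^{-|x|\operatorname{Re}\kappa}\qquad(\kappa\in\Sigma), \tag{8}
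$$
$$
\int(M+|x|)^M\omega(x)\,dx\le(Ca_{M+d})^{2(M+d)}\qquad(M=0,1,\dots). \tag{9}
$$
*If $n$ is even, then $\Phi(-z,-\eta,x)=-\Phi(z,\eta,x)$.*

*Proof.* **The free kernel.** The kernel of $(-\Delta+\kappa^2)^{-1}$ is
$$
G_\kappa(x)=|x|^{2-n}g(\kappa|x|),\qquad g(\zeta)=(2\pi)^{-n/2}\zeta^\nu K_\nu(\zeta),\quad \nu=\tfrac n2-1.
$$
We need only two facts [DLMF, 10.31.1, 10.49.12, 10.40.2].

- We have $g=g_0+g_1\log\zeta$, where $g_0=\sum p_m\zeta^m$ and $g_1=\sum q_m\zeta^m$ are entire and $O(e^{2|\zeta|})$. Both are even if $n$ is even, and $q_0=0$ unless $n=2$.
- We have $|g(\zeta)|\le C|\zeta|^{n-2}e^{-\operatorname{Re}\zeta}$ for $|\zeta|\ge1$ and $|\arg\zeta|<\pi$.

Thus $\kappa G_\kappa(x)=\mathcal G(\kappa,\kappa\log\kappa,x)$, where
$$
\mathcal G(z,\eta,x)=|x|^{2-n}\big[z\,g_0(z|x|)+(\eta+z\log|x|)\,g_1(z|x|)\big].
$$
Separating the terms with $m=0$ also gives
$$
G_\kappa=E+q_0\log\kappa+Z(\kappa,\kappa\log\kappa).
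$$
Here $E=|x|^{2-n}(p_0+q_0\log|x|)$ is the Newton kernel, up to an additive constant when $n=2$, and
$$
Z(z,\eta)=\sum_{m\ge1}z^{m-1}|x|^{m+2-n}\big[zp_m+(\eta+z\log|x|)q_m\big].
$$
For $m\ge1$, the functions $|x|^{m+2-n}$ and $|x|^{m+2-n}\log|x|$ have norm at most $C^m$ in $W^{2,1}$ of a fixed ball. So $Z$ is entire with values in $W^{2,1}_{\rm loc}$, and $Z(0,0)=0$. If $n$ is even, $Z$ is even in $(z,\eta)$.

**The perturbation.** This step is the usual inversion of a cut-off resolvent equation; compare [LL, Section 4] and [CD]. Let $B$ be a ball centred at $0$ containing the supports of $A-I$ and $\phi$. Increase the Sobolev index $r$ of $u$ to an even integer. Put
$$
X=\{f\in H^r(\mathbb R^n):\operatorname{supp}f\subset\overline B\},\qquad P=L+\Delta=-\operatorname{div}((A-I)\nabla).
$$
By Young's inequality and the local regularity of Newton potentials,
$$
T(z,\eta)f=f+P\big((E+Z(z,\eta))*f\big)
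$$
defines an entire family of bounded operators on $X$. Since $P$ kills constants,
$$
(L+\kappa^2)(G_\kappa*f)=T(\kappa,\kappa\log\kappa)f\qquad(\kappa>0). \tag{10}
$$

We claim that $T(0,0)$ is invertible. Write $v=E*f$ and $T_tf=f+tPv=(-\Delta+tP)v$ for $0\le t\le1$. The operator $-\Delta+tP$ is elliptic, so the interior estimate gives
$$
\|f\|_{H^r}\le C\|v\|_{H^{r+2}(B)}\le C\|T_tf\|_{H^r}+C\|v\|_{L^2(2B)}.
$$
The map $f\mapsto v$ is compact from $X$ to $L^2(2B)$. Hence each $T_t$ is semi-Fredholm, and $T_1=T(0,0)$ has the index of $T_0=I$, which is zero.

Suppose $T_1f=0$. Then $f=-Pv$ has integral zero, so $v\to0$ at infinity, also when $n=2$. Since $Lv=0$, the maximum principle gives $v=0$, and so $f=0$. This proves the claim.

For small $\varepsilon$, the function $f_{z,\eta}=T(z,\eta)^{-1}\phi\in X$ is therefore holomorphic near the bidisc. It is even in $(z,\eta)$ if $n$ is even. Define
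$$
\Phi(z,\eta,x)=\mathcal G(z,\eta,x)\,\langle u,f_{z,\eta}(\cdot-x)\rangle .
$$
This has the stated parity. By (10), $(L+\kappa^2)^{-1}\phi=G_\kappa*f_{\kappa,\kappa\log\kappa}$ for small $\kappa>0$. Pairing with $u$ gives (6) for these $\kappa$.

**The bounds.** Let $\tau(x)$ be the norm of the functional $f\mapsto\langle u,f(\cdot-x)\rangle$ on $X$, and put
$$
\omega(x)=C\,(1+|x|^{2-n})(1+|\log|x||)\,\tau(x)
$$
with $C$ large. The first fact about $g$ gives (7). It also gives (8) when $|\kappa||x|\le1$, and the second fact gives (8) when $|\kappa||x|\ge1$.

The function $\tau$ is bounded, so $\omega$ is locally integrable. Outside a fixed ball, the decay hypothesis with $R=|x|/2$ gives $\omega(x)\le|x|(Ca_m^2/|x|)^m$ for all $m$. Taking $m=M+d$ and using $M\le a_{M+d}$ proves (9). Finally, (8) shows that the right side of (6) is holomorphic on $D$, so (6) holds throughout $D$. ∎

## 4. The remainder estimate

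Expand in the first variable only:
$$
\Phi(z,\eta,x)=\sum_{m\ge0}z^m\Phi_m(\eta,x),\qquad c_m(\eta)=\int\Phi_m(\eta,x)\,dx .
$$
Cauchy's inequality on $|z|=\varepsilon/(1+|x|)$ gives $|\Phi_m|\le C_m(1+|x|)^m\omega(x)$. So each $c_m$ is holomorphic for $|\eta|<\varepsilon$.

**Lemma 4.** *There is a constant $C$ such that, for all $M\ge1$, $0\le j\le M$ and $\kappa\in D$,*
$$
\Big|\frac{d^j}{d\kappa^j}\Big(H(\kappa)-\sum_{m<M}\kappa^mc_m(\kappa\log\kappa)\Big)\Big|\le(Ca_{M+d})^{2(M+d)}\,|\kappa|^{M-j}. \tag{11}
$$

*Proof.* Fix $x\neq0$, and put
$$
\rho=\frac{\varepsilon M}{M+|x|},\qquad Y=e^{2M}\omega(x).
$$
Then $\rho\le\varepsilon$ and $\rho|x|\le M$. By (7), $|\Phi|\le Y$ for $|z|\le\rho$, and hence $|\Phi_m|\le Y\rho^{-m}$. Consider the holomorphic functions on $\Sigma$
$$
\varphi(\zeta)=\Phi(\zeta,\zeta\log\zeta,x),\qquad S(\zeta)=\sum_{m<M}\zeta^m\Phi_m(\zeta\log\zeta,x).
$$
We claim that
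$$
|(\varphi-S)^{(j)}(\kappa)|\le(M+1)\,Y\,j!\,\Big(\frac2{|\kappa|}\Big)^j\Big(\frac{2|\kappa|}\rho\Big)^M. \tag{12}
$$
The disc $\Omega=\{|\zeta-\kappa|\le|\kappa|/2\}$ lies in $\Sigma$, and $|\zeta|\le2|\kappa|$ on it.

*Case $2|\kappa|\le\rho$.* For each fixed $\eta$, the function $\Phi-\sum_{m<M}z^m\Phi_m$ vanishes to order $M$ at $z=0$ and is bounded by $(M+1)Y$ on $|z|\le\rho$. By the Schwarz lemma it is bounded there by $(M+1)Y(|z|/\rho)^M$. Hence
$$
|\varphi-S|\le(M+1)Y(2|\kappa|/\rho)^M\quad\text{on }\Omega,
$$
and Cauchy's inequality gives (12).

*Case $2|\kappa|>\rho$.* Now $|S|\le MY(2|\kappa|/\rho)^M$ on $\Omega$, so Cauchy's inequality bounds $|S^{(j)}(\kappa)|$ by $M/(M+1)$ times the right side of (12). For $\varphi$ we use the smaller disc $|\zeta-\kappa|\le\rho/4$. On it $\operatorname{Re}\zeta\ge-\rho$, so $|\varphi|\le Y$ by (8). Therefore
$$
|\varphi^{(j)}(\kappa)|\le Yj!\Big(\frac4\rho\Big)^j=Yj!\Big(\frac2{|\kappa|}\Big)^j\Big(\frac{2|\kappa|}\rho\Big)^j.
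$$
Since $j\le M$ and $2|\kappa|/\rho>1$, this completes the proof of (12).

As $j!\le M^M$, the right side of (12) is at most $C^M|\kappa|^{M-j}(M+|x|)^M\omega(x)$. Integrate in $x$ and use (6) and (9). ∎

## 5. Proof of the Proposition

We need a special case of the quasianalyticity theorem of Rodríguez-Salinas and Korenblum (see [Kor], [S]). Because our function is defined on a whole half-plane, a short direct proof is available.

**Lemma 5.** *Let $H$ be holomorphic for $\operatorname{Re}\kappa>0$, with $|H(\kappa)|\le C/\operatorname{Re}\kappa$. Suppose that, for every $m\ge0$, we have $|H^{(m)}|\le a_{m+d}^{2(m+d)}$ on $D$ and $H^{(m)}(\kappa)\to0$ as $\kappa\to0$ in $D$. If $\sum1/a_m=\infty$, then $H=0$.*

*Proof.* The function $H$ is bounded on each sector $|\arg\kappa|\le\theta<\pi/2$. So
$$
\Psi(\sigma)=\int_0^\infty H(t/\sigma)\,e^{-t\sigma}\,dt
$$
is holomorphic for $\operatorname{Re}\sigma>0$. Let $J(y)$ be the number of $m$ with $ea_m\le y$, and note that $J(y)\le y$.

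Take $\operatorname{Re}\sigma\ge1$ with $|\sigma|$ large. Put $M=J(|\sigma|)-d$ and $t_1=\delta|\sigma|$. By the choice of $M$,
$$
|\sigma|^{-2m}\sup_D|H^{(m)}|\le|\sigma|^{2d}e^{-2(m+d)}\qquad(0\le m\le M).
$$
For $t\ge t_1$ we have $|H(t/\sigma)|\le C|\sigma|$, so this range contributes $O(|\sigma|e^{-\delta|\sigma|})$ to $\Psi$. On $[0,t_1]$, integrate by parts $M$ times. There are no boundary terms at $0$, and the result is
$$
-e^{-t_1\sigma}\sum_{m<M}\sigma^{-2m-1}H^{(m)}(t_1/\sigma)+\sigma^{-2M}\int_0^{t_1}H^{(M)}(t/\sigma)\,e^{-t\sigma}\,dt .
$$
Since $\delta\le1$, it follows that
$$
|\sigma^{-2d}\Psi(\sigma)|\le C\big(e^{-\delta|\sigma|}+e^{-2J(|\sigma|)}\big)\le 2Ce^{-\delta J(|\sigma|)} .
$$
So $\sigma^{-2d}\Psi$ is bounded on $\operatorname{Re}\sigma\ge1$. Its logarithmic integral diverges, because
$$
\int_1^\infty \frac{J(y)}{y^2}\,dy=\sum_m\frac1{ea_m}=\infty .
$$
Hence $\Psi=0$. For real $\sigma$ we have $\Psi(\sigma)=\sigma\int_0^\infty H(\kappa)e^{-\kappa\sigma^2}d\kappa$, so $H=0$ by uniqueness of the Laplace transform. ∎

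*Proof of the Proposition.* Suppose first that every $c_m$ vanishes identically. Then (11) with $j<M$ shows that all derivatives of $H$ tend to zero at $0$. With $j=M$ it gives $|H^{(M)}|\le(Ca_{M+d})^{2(M+d)}$ on $D$. For $M=0$ this bound follows from (6), (8) and (9). Lemma 5, applied to the sequence $(Ca_m)$, gives $H=0$.

Otherwise write $c_m(\eta)=\sum_jc_{mj}\eta^j$, and let $l$ be the least value of $m+j$ with $c_{mj}\ne0$. By (11) with $M=l+1$ and no derivatives,
$$
H(\kappa)=\kappa^l\sum_{m+j=l}c_{mj}(\log\kappa)^j+O\big(|\kappa\log\kappa|^{l+1}\big)\qquad(\kappa\downarrow0).
$$
The sum is a nonzero polynomial in $\log\kappa$. So $h(\lambda)=H(\sqrt\lambda)/\sqrt\lambda$ has the required form, with $\theta=(l-1)/2$. If $n$ is even, then $\Phi$ is odd in $(z,\eta)$, so $l$ is odd and $\theta\in\mathbb Z$. ∎

This completes the proof of Theorem A.

## 6. Sharpness: proof of Theorem B

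As in [LL], we start from a profile $F$ and seek radial functions whose resolvents differ by a power of $\kappa$ on $B_R$. We obtain them by Mellin inversion.

Write $\widetilde F(z)=\int_0^\infty F(t)t^{-z}dt$. Fix a nonzero real $\chi\in C_c^\infty((R+1,R+2))$. Integration by parts gives, for every $j$,
$$
|\widetilde\chi(z)|\le C_j(1+|z|)^{-j}\max\{(R+1)^{-\operatorname{Re}z},(R+2)^{-\operatorname{Re}z}\}. \tag{13}
$$

**The profile.** In case (ii), take $F=\chi$. In case (i), we use the classical product from the Denjoy–Carleman theorem. With $\operatorname{sinc}y=(\sin y)/y$, put
$$
\Pi(y)=\sin(by)\,\operatorname{sinc}^4(y)\prod_{m\ge1}\operatorname{sinc}^2(y/a_m),\qquad b>4+2\sum_m1/a_m .
$$
This function is real, odd, nonzero and rapidly decreasing. The product of the sinc factors is the Fourier transform of a probability measure with compact support in $(-b,b)$. So $\widehat\Pi$ vanishes near $0$, and all moments of $\Pi$ vanish.

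Define $F_0(1+y^2)=\Pi(y)$ for $y\ge0$, and $F_0=0$ on $(0,1)$. Then
$$
\int_0^\infty t^jF_0(t)\,dt=\int_{\mathbb R}y(1+y^2)^j\,\Pi(y)\,dy=0\qquad(j=0,1,\dots).
$$
Since $\operatorname{sinc}^2(y/c)\le2c^2/(1+y^2)$ for $c\ge1$, we also have
$$
|F_0(t)|\le4t^{-2}(2a_m^2/t)^m\qquad(m\ge1). \tag{14}
$$
Let $F(t)=\int F_0(t/y)\chi(y)\,dy/y$. Then $\widetilde F=\widetilde F_0\,\widetilde\chi$ is entire, is not identically zero, and vanishes at $0,-1,-2,\dots$.

**The radial functions.** For $\operatorname{Re}z>0$, [DLMF, 10.43.19] gives
$$
\gamma(z):=|\mathbb S^{n-1}|\int_0^\infty\kappa^{z-1}g(\kappa)\,d\kappa=C_n2^z\,\Gamma(\tfrac z2)\Gamma(\tfrac z2+\nu).
$$
For $\beta\ge n$ put
$$
Q_\beta(z)=\frac{\Gamma(z+\beta)}{\gamma(z)}=C_{n,\beta}\,\frac{\Gamma(\frac{z+\beta}2)\,\Gamma(\frac{z+\beta+1}2)}{\Gamma(\frac z2)\,\Gamma(\frac z2+\nu)} .
$$
Its poles are simple and lie in the set $\{z:z+\beta=0,-1,\dots\}$. At distance at least $1/2$ from this set, $|Q_\beta(z)|\le C(1+|z|)^C$. This follows from Stirling's formula for $\operatorname{Re}z\ge0$, and then from the reflection formula for $\operatorname{Re}z\le0$. Define
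$$
V_\beta(y)=\frac1{2\pi i}\int_{\operatorname{Re}z=1}Q_\beta(z)\,\widetilde F(z+\beta)\,y^z\,dz,\qquad U_\beta(x)=|x|^{-2}V_\beta(|x|).
$$
The function $V_\beta$ is smooth, real and nonzero.

In case (i) the integrand is entire and rapidly decreasing in vertical strips, so we may move the line of integration freely. Moving it to $+\infty$ and using (13) shows that $V_\beta=0$ for $y<R+1$. Moving it to $\operatorname{Re}(z+\beta)=-m-\frac12$ and using (13) and (14) gives
$$
|(y\partial_y)^jV_\beta(y)|\le C_j\,y^{-n}\big(2(R+2)a_m^2/y\big)^m\qquad(y\ge1),
$$
with $C_j$ independent of $m$. So $U_\beta$ has the decay stated in (i).

In case (ii) we use only integers $\beta\ge n$. The duplication formula shows that $Q_\beta$ is then a constant multiple of
$$
\frac{z(z+1)\cdots(z+\beta-1)}{(z+1)(z+3)\cdots(z+n-4)},
$$
where the denominator is $1$ for $n=3$. This is a polynomial. Hence $V_\beta=Q_\beta(y\partial_y)(y^{1-\beta}\chi)$ has compact support in $(R+1,R+2)$.

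In both cases,
$$
(G_\kappa*U_\beta)(0)=|\mathbb S^{n-1}|\int_0^\infty g(\kappa y)V_\beta(y)\frac{dy}y=\kappa^\beta\int_0^\infty e^{-\kappa t}F(t)\,dt\qquad(\kappa>0). \tag{15}
$$
Indeed, integrate the last two expressions against $\kappa^{z-1}d\kappa$ with $\operatorname{Re}z=1$. The results are $\gamma(z)Q_\beta(z)\widetilde F(z+\beta)$ and $\Gamma(z+\beta)\widetilde F(z+\beta)$, which agree.

**The cancellation.** Put
$$
u_1=\frac{U_{n+2(s_2-s_1)}}{\sin\pi s_1},\qquad u_2=-\frac{U_n}{\sin\pi s_2},\qquad f_\kappa=\sum_{k=1}^2\sin(\pi s_k)\kappa^{2s_k}u_k .
$$
The function $w=G_\kappa*f_\kappa$ is smooth and radial, and it solves $\Delta w=\kappa^2w$ on $B_R$. By (15), $w(0)=0$, so $w=0$ on $B_R$. Then $(A-I)\nabla w=0$ everywhere, and hence $w=(L+\kappa^2)^{-1}f_\kappa$.

Thus (5) holds with $b_1=b_2=1$ for every $\phi\in C_c^\infty(B_R)$. Integrating it in $\lambda$ and using (4) gives $L^{s_1}u_1+L^{s_2}u_2=0$ on $B_R$. ∎

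## 7. Exterior observation

For completeness, we show that Section 2 also yields the other entanglement theorem of Lin and Liu [LL, Theorem 1.1]. The idea of creating a spectral gap is theirs. We use a potential where they use a Dirichlet condition.

**Theorem C (Lin–Liu).** *Let $A$ be smooth, real symmetric and uniformly elliptic, with no further condition at infinity. Let the $u_k$ be compactly supported distributions, and let $\mathcal O$ meet the unbounded component of the complement of $\bigcup_k\operatorname{supp}u_k$. If $s_k-s_l\notin\mathbb Z$ for $k\ne l$, then (1) forces every $u_k$ to vanish.*

*Proof.* Let $B$ be a closed ball containing the supports, and put $f_\lambda=\sum_kb_k\sin(\pi s_k)\lambda^{s_k}u_k$. By Lemma 1, $w_\lambda=(L+\lambda)^{-1}f_\lambda$ vanishes on $\mathcal O$. By unique continuation it is supported in $B$.

Choose a smooth $q\ge0$ that vanishes near $B$ and equals $1$ outside a compact set. Then $(L+q+\lambda)w_\lambda=f_\lambda$, and $L+q\ge c>0$ by Poincaré's inequality. For $\phi\in C_c^\infty(\mathbb R^n\setminus B)$, pair this equation with the smooth function $(L+q+\lambda)^{-1}\phi$. We obtain (5) with
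$$
h_k(\lambda)=\langle u_k,(L+q+\lambda)^{-1}\phi\rangle .
$$
These functions are holomorphic at $\lambda=0$. Comparing leading exponents, as in the proof of Theorem A, shows that they all vanish. The proof of Lemma 2 applies verbatim to $L+q$ and gives $u_k=0$. ∎
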